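\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{\textbf{Question}}
\numberwithin{equation}{section}

\begin{document}
\title{Wild finite extensions and subgroups of a stable Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halevi and Shelah found an $\omega$-stable group whose finite extensions, and likewise whose finite-index subgroups, interpret all countable structures in finite languages. We give a short proof of their theorem in which Mekler's construction is replaced by an explicit group of Heisenberg type. The same proof yields subgroups of index $2$, answering a question of theirs.
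\end{abstract}

\maketitle

\section{Introduction}
A group and a subgroup of finite index share much of their algebraic structure. It is natural to ask whether their first-order theories are similarly close.

\begin{question}
Does stability of a group pass to its finite extensions? Does it pass to its subgroups of finite index?
\end{question}

Finite extensions of abelian groups are stable, by work going back to Baur, Cherlin and Macintyre \cite{BCM}. On the other hand, Simon Thomas observed that extending $\mathrm{SL}_2(\mathbb{C})$ by complex conjugation destroys stability; see \cite[Section 1]{HS} for the history. Halevi and Shelah \cite[Theorem 1.2]{HS} showed that no tameness need survive in either direction. We give a simpler proof of their result.

\begin{theorem}[Propositions \ref{P:stable}, \ref{P:up} and \ref{P:down}]\label{T:main}
For each odd prime $p$ there is a countable $\omega$-stable group $H$, nilpotent of class $2$ and of exponent $p$, such that every countable structure $M$ in a finite language is interpretable
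\begin{enumerate}
\item in some group $(G,\cdot)$ containing $H$ as a subgroup of index $2$, and
\item in some normal subgroup $(K,\cdot)$ of $H$ of index $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=2$ our construction gives an $\omega$-stable group of class $2$ and exponent $4$ satisfying (2). This answers \cite[Question 4.6]{HS}, which asks for subgroups of index $2$. See also Corollary \ref{C:two}.
\end{remark}

Our group is built from the $F[t]$-module $F(t)/F[t]$, where $F=\overline{\mathbb{F}}_p$. Here $t$ has one eigenline for each $x\in F$, and these lines lie in different direct summands. We can therefore mark an arbitrary set $X\subseteq F$ of eigenvalues, either by a choice of signs or by an additive functional. Any countable graph can be coded in such a set.

The plan of going up by an involution and going down by the kernel of a functional is taken from \cite{HS}. There it is applied to the Mekler group of a specially designed graph. That requires Mekler's stability transfer theorem \cite{Mek}, the definability of the vertex-like elements of a Mekler group, and a case analysis bounding dimensions of centralizers \cite[Lemma 2.4]{HS}. None of these is needed here. We quote only two textbook results: the classification of divisible modules, and the reduction of structures to graphs, which \cite{HS} uses as well.

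Recovering a multiplication from commutators is an idea of Mal'cev \cite{Mal}, and coding edges by sums of independent vectors is folklore. Injective modules with a sort for the ground field, and their types, were studied by Kamensky \cite{Kam}; we prove the stability statement we need directly.

As in \cite{HS}, definitions and interpretations may use parameters. Our reference for model theory is \cite{Hodges}.

\section{The Construction}
Let $p$ be any prime and $F=\overline{\mathbb{F}}_p$. By partial fractions, the $F[t]$-module $V=F(t)/F[t]$ decomposes into primary components as
\[V=\bigoplus_{x\in F}V_x,\]
where $V_x$ has as an $F$-basis the classes of $(t-x)^{-n}$, $n\geq 1$. Multiplication by $t-x$ maps $V$ onto itself, and its kernel is the $F$-line $L_x\subseteq V_x$ spanned by $(t-x)^{-1}$.

\begin{definition}
Let $A=F+Ft\subseteq F[t]$. The group $H$ is the set $A\times V\times V$ with the Heisenberg multiplication
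\[(a,u,w)(a',u',w')=(a+a',\,u+u',\,w+w'+au').\]
For an additive subgroup $U\leq V$, we write $H_U$ for the subgroup $A\times U\times V$.
\end{definition}

Commutators and powers are given by
\begin{equation}\label{E:comm}
[(a,u,w),(a',u',w')]=(0,0,au'-a'u),\qquad (a,u,w)^n=\bigl(na,\,nu,\,nw+\tbinom n2au\bigr).
\end{equation}
So $H$ is a countable group of class $2$. Its exponent is $p$ if $p$ is odd, and $4$ if $p=2$.

\begin{fact}[{\cite[Theorem 4 and Section 12]{Kap}}]\label{F:divisible}
Let $R$ be a principal ideal domain with fraction field $Q$. Every divisible $R$-module is a direct sum of modules, each isomorphic to $Q$ or to a primary component of $Q/R$.
\end{fact}

\begin{proposition}\label{P:stable}
The group $H$ is $\omega$-stable.
\end{proposition}
\begin{proof}
Consider the two-sorted structure consisting of the field $F$ and the $F$-vector space $V$, with the operator $v\mapsto tv$. It defines $H$, so it suffices to show that its theory is $\omega$-stable. Let $(E,W)$ be any model of this theory and $C$ a countable subset. We show that $(E,W)$ realizes only countably many types over $C$.

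The field $E$ is algebraically closed, and for each $x\in E$ the operator $t-x$ on $W$ is surjective with one-dimensional kernel, since these properties are first-order. Hence $W$ is a divisible $E[t]$-module. In the decomposition of Fact \ref{F:divisible}, the number of $(t-x)$-primary summands is $\dim_E\ker(t-x)=1$. So we may assume that
\[W=E(t)/E[t]\ \oplus\ \bigoplus_{i\in I}E(t)\]
for some set $I$. Now $\mathrm{Aut}(E)\times\mathrm{Sym}(I)$ acts on $(E,W)$ by automorphisms, the first factor on the coefficients of rational functions and the second on the indices.

Each finite tuple from $(E,W)$ is obtained by substituting a finite tuple $\bar c$ of coefficients from $E$ and a finite tuple $\bar\imath$ of indices from $I$ into one of countably many expressions. Choose a countable subfield $E_0\subseteq E$ and a countable $I_0\subseteq I$ which suffice to express all elements of $C$. Then $\mathrm{Aut}(E/E_0)\times\mathrm{Sym}(I\setminus I_0)$ fixes $C$ pointwise. This group has only countably many orbits on pairs $(\bar c,\bar\imath)$. Indeed, as $E$ is algebraically closed, the orbit of $\bar c$ is determined by its ideal of polynomial relations over $E_0$, which is finitely generated. The orbit of $\bar\imath$ is determined by the equalities of its entries with each other and with elements of $I_0$. Thus there are countably many orbits on finite tuples from $(E,W)$, and tuples in the same orbit have the same type over $C$.
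\end{proof}

The next lemma lets us argue in the module instead of the group, both going up and going down.

\begin{lemma}\label{L:recover}
Let $U\leq V$ be an additive subgroup of finite index. Then $(H_U,\cdot)$ interprets the structure $\mathcal S_U$ consisting of the groups $(A,+)$ and $(V,+)$, their subgroups $F$ and $U$, and the multiplication $A\times U\to V$. In this interpretation $w\in V$ is represented by $(0,0,w)$.
\end{lemma}
\begin{proof}
Every $F$-line in $V$ is infinite, and so contains a nonzero element of $U$. Choose a nonzero $u_0\in U$ on the line spanned by $t^{-2}$. No nonzero element of $A$ annihilates $u_0$, so by \eqref{E:comm} the centralizer of $(0,u_0,0)$ in $H_U$ is $N=0\times U\times V$. This interprets $A$ as $H_U/N$. The centralizer of $h=(1,0,0)$ in $N$ is $0\times0\times V$, which interprets $V$.

For $g=(a,u',w')\in H_U$ and $n=(0,u,w)\in N$ we have $[h,n]=(0,0,u)$ and $[g,n]=(0,0,au)$. So $U$ is the set of all $[h,n]$, and the graph of multiplication is the set of all $(gN,[h,n],[g,n])$.

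Finally, a nonconstant element $c(t-x)$ of $A$ annihilates $U\cap L_x\neq0$. Hence $F$ consists of $0$ and those $a\in A$ which annihilate no nonzero element of $U$.
\end{proof}

It remains to code $M$ by a subset of $F$. Graphs are undirected and have no loops.

\begin{fact}[{\cite[Theorem 5.5.1]{Hodges}}]\label{F:graph}
Every countable structure in a finite language is interpretable in a countable graph.
\end{fact}

\begin{lemma}\label{L:code}
For every countable structure $M$ in a finite language there is a proper subset $X\subsetneq F$ such that $(F,+,X)$ interprets $M$.
\end{lemma}
\begin{proof}
Let $(B,R)$ be a countable graph interpreting $M$. Since $F$ has infinite dimension over $\mathbb{F}_p$, we may assume that $B$, together with two further elements $c,d$, is an $\mathbb{F}_p$-linearly independent subset of $F$. Put
\[X=B\cup(B+c)\cup(B+d)\cup\{b+b':\{b,b'\}\in R\},\]
so that $0\notin X$. If $x\in X\setminus B$, then one of $x+c$ and $x+d$ is a sum of three distinct elements of $B\cup\{c,d\}$, and hence lies outside $X$. Therefore $B=\{x\in X: x+c,\,x+d\in X\}$ is definable. Distinct $b,b'\in B$ are adjacent exactly when $b+b'\in X$.
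\end{proof}

\section{Going Up}
In this section $p$ is odd, and we mark the set $X$ by signs.

\begin{proposition}\label{P:up}
Every countable structure $M$ in a finite language is interpretable in a group $G\supseteq H$ with $[G:H]=2$.
\end{proposition}
\begin{proof}
Take $X$ from Lemma \ref{L:code}. Let $\sigma:V\to V$ act on $V_x$ as $1$ if $x\in X$ and as $-1$ otherwise. Since $\sigma$ is $F[t]$-linear and $\sigma^2=1$, we can form $G=H\rtimes\langle s\rangle$, where $s$ has order $2$ and
\[s(a,u,w)s^{-1}=(a,\sigma u,\sigma w).\]
As $p$ is odd, $H=\{g\in G:g^p=e\}$ is definable in $G$. By Lemma \ref{L:recover}, $G$ interprets $\mathcal S_V$ together with the map $\sigma$, which is given by conjugation by $s$. For $x\in F$,
\[x\in X\iff \forall v\in V\ \bigl((t-x)v=0\rightarrow\sigma v=v\bigr),\]
where $t\in A$ is a parameter. So $G$ interprets $(F,+,X)$, and hence $M$.
\end{proof}

\section{Going Down}
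Now $p$ is any prime, and we mark $X$ by a functional.

\begin{proposition}\label{P:down}
Every countable structure $M$ in a finite language is interpretable in a normal subgroup $K\trianglelefteq H$ of index $p$.
\end{proposition}
\begin{proof}
Take $X$ from Lemma \ref{L:code}. The sum of the lines $L_x$ is direct, so there is an $\mathbb{F}_p$-linear map $\ell:V\to\mathbb{F}_p$ which vanishes on $L_x$ exactly when $x\in X$. It is nonzero because $X\neq F$. Let $U=\ker\ell$. Then $K=H_U$ is the kernel of the homomorphism $(a,u,w)\mapsto\ell(u)$, so it is normal of index $p$.

By Lemma \ref{L:recover}, $K$ interprets $\mathcal S_U$. For $x\in F$ the subgroup $U\cap L_x$ is nonzero, so the $F$-multiples of its elements fill the line $L_x$. Thus
\[x\in X\iff L_x\subseteq U\iff\forall u\in U\ \forall c\in F\ \bigl((t-x)u=0\rightarrow cu\in U\bigr).\]
So $K$ interprets $(F,+,X)$, and hence $M$.
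\end{proof}

This completes the proof of Theorem \ref{T:main}. By combining two primes we get index $2$ in both directions.

\begin{corollary}\label{C:two}
There is a countable $\omega$-stable group of class $2$ such that every countable structure in a finite language is interpretable both in an extension of index $2$ and in a subgroup of index $2$.
\end{corollary}
\begin{proof}
Write $H(p)$ for the group constructed from the prime $p$. The product $H(2)\times H(3)$ is $\omega$-stable, as both factors are. Given $M$, take $G\supseteq H(3)$ from Proposition \ref{P:up} and $K\leq H(2)$ from Proposition \ref{P:down}. In $H(2)\times G$ the equation $g^3=e$ defines $H(3)$, so $G=H(3)\cup sH(3)$ is definable. In $K\times H(3)$ the equation $g^4=e$ defines $K$.
\end{proof}

\end{document}
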